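\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}
\def\x{\mathbf x}\def\X{\mathbf X}\def\J{\mathscr J}\def\EE{\mathscr E}
\def\d{{\rm d}}\def\e{{\rm e}}\def\i{{\rm i}}\def\vv{\varepsilon}\def\pp{\partial}
\def\Re{{\rm Re}\,}\def\Im{{\rm Im}\,}

\title{\bf Extinction of Brownian Fleming--Viot Systems in Planar Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In a Fleming--Viot system, $N$ Brownian particles move in a bounded domain, and a particle hitting the boundary jumps to one of the others. Burdzy asked whether the jumps can accumulate in finite time, and Lin and Lu recently found a domain in $\R^3$ where they do. We settle the planar problem. Using a conformal map, we reduce it to finding a periodic domain through which the system drifts. This gives almost sure extinction in two cases:

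1) a perforated disc, for every $N\ge3$;

2) a rectifiable Jordan domain, for every sufficiently large $N$.
\newline In both cases the boundary is smooth except at one point.
\end{abstract}

\noindent AMS subject Classification: 60K35, 60J65, 60J80.\\
Keywords: Fleming--Viot system, extinction, synchronous coupling, Jordan domain.

\section{Introduction}

The Fleming--Viot system is the standard particle approximation of the normalized Dirichlet heat flow, that is, of Brownian motion conditioned to survive; see \cite{BHM,V}.

\begin{defn}
Let $D\subset\R^d$ be open and $N\ge2$. The particles $\X_t=(X^1_t,\dots,X^N_t)$ start from $\x\in D^N$ and move as independent Brownian motions. A particle hitting $\pp D$ is killed, and restarts at once from the position of one of the other $n:=N-1$ particles, chosen uniformly. Let $\tau_k$ be the $k$-th jump time and $\tau_\infty:=\lim_k\tau_k$. The event $\{\tau_\infty<\infty\}$ is called \emph{extinction}.
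\end{defn}

Brownian exit times have no finite atoms, so two particles are never killed together. It was asserted in \cite{BHM} that extinction never occurs, but the proof has an irreparable error, see \cite{BBF}. Whether the assertion holds in every bounded domain is Problem 6 in Burdzy's list \cite{B}.

Extinction has been excluded under the interior ball condition \cite{BHM,L} and in Lipschitz domains with small Lipschitz constant \cite{BBF}; see \cite{GK} for further sufficient conditions. Kwa\'snicki \cite{K} excluded it in every bounded domain when $N=2$. It does occur for diffusions with a singular drift \cite{BBP}. The closest work to ours is that of Lin and Lu \cite{LL}, who construct for each $N\ge3$ a bounded domain in $\R^3$ in which the Brownian system can become extinct. To our knowledge, no planar example was known. We prove the following result.

\begin{thm}\label{T1}
In each of the two cases below there exists a bounded domain $D\subset\R^2$, depending on $N$, such that $\pp D\setminus\{0\}$ is smooth and
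\begin{equation}\label{EX}
\sup_{\x\in D^N}\E^{\x}\big[\e^{c\tau_\infty}\big]<\infty\quad\text{for some } c>0.
\end{equation}
\begin{enumerate}
\item[$(1)$] $N\ge3$, and $D$ is a punctured disc with disjoint closed holes accumulating only at its center $0$.
\item[$(2)$] $N\ge N_0$, where $N_0$ is an absolute constant, and $D$ is the interior of a rectifiable Jordan curve.
\end{enumerate}
\end{thm}

\paragraph{Remark 1.1.} (1) There is no extinction for $N=2$ or in an interval. So the first assertion is optimal in both the number of particles and the dimension.

(2) In the first case, tiny holes imitate a killing rate, as in \cite{CM}, and an asymmetric periodic rate transports the particles. Homogenization is also used in \cite{LL}, and circulation of the ancestral line for more than two particles is studied in \cite{LL2}. We claim no priority for this principle.

(3) A connected planar boundary cannot imitate a killing rate, so the second case needs another mechanism. We show that the probability of pushing all particles into a region of size $w$ decays with a power of $w$ that depends on the shape of the entrance. A bottleneck with two different entrances then acts as a valve. We do not decide whether $N_0=3$ is possible.

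\

Both domains are obtained from periodic ones. Identify $\R^2$ with $\mathbb C$, and let $a>0$. A \emph{perforated plane} is the complement of a nonempty, locally finite, $a\Z^2$-periodic family of disjoint closed discs which miss some vertical line. A \emph{tube} is the region between two disjoint smooth simple curves that are periodic under $z\mapsto z+a$. In such a domain $O$ there is no extinction (see Section 2.1), and we consider the following property.

\begin{enumerate}
\item[{\bf (H)}] For the system in $O$ and every initial configuration, $\max_i\Re X_t^i\to-\infty$ a.s.
\end{enumerate}

Let $D_\vv:=\{\e^{\vv z}:z\in O\}$, where $2\pi/(a\vv)$ is a large integer. We truncate $D_\vv$ to a bounded domain which agrees with it near $0$. For a perforated plane, we cut along a circle centered at $0$ which misses the holes. For a tube, we cut along a cross-cut and round the two corners, which gives a rectifiable Jordan domain.

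\begin{thm}\label{T2}
Let $N\ge3$ and assume {\bf (H)}. For small $\vv$, the truncation $D$ of $D_\vv$ satisfies \eqref{EX}.
\end{thm}

One continuity step adapts a coupling of Wang \cite[Section 2.1]{W}. There, two killed diffusions are driven by the same noise, and the one killed first is replaced by the projection of the other to the boundary. The remaining discrepancy is the distance $\rho_\pp$ of the survivor to the boundary, which is controlled by a barrier function of $\rho_\pp$. This coupling gives the continuity of exit times in Lemma \ref{LC}. Wang's cutoff of $\rho_\pp$ is also used in Lemma \ref{LM}.

Theorem \ref{T2} is proved in Section 2. Sections 3 and 4 verify {\bf (H)} for a perforated plane and for a tube respectively, which proves Theorem \ref{T1}. Throughout, $N\ge3$, and the positive constants $c,C$ may change from line to line.

\section{Reduction to periodic domains}

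\subsection{Regeneration}

Let $B^i$ be the Brownian path followed by particle $i$ from time $0$, continued after its first death.

\begin{lem}\label{LL}
Let $T>0$, let $E_i\in\sigma(B^i)$, and let $I\ne\emptyset$ be a set of indices, called leaders. For $i\in I$, assume that on $E_i$:
\begin{itemize}
\item $B^i$ stays in $D$ up to $T$;
\item for each $t\le T$, a new Brownian motion started from $B^i_t$ at time $t$ has, with probability at least $q$, a prescribed behavior which includes staying in $D$ up to $T$.
\end{itemize}
Then with probability at least $(q|I|/n)^{N-|I|}\prod_{i=1}^N\P(E_i)$, all $E_i$ occur, and each particle killed before $T$ jumps to a leader and then behaves as prescribed.
\end{lem}

\begin{proof}
Condition on $B^1,\dots,B^N$. This determines at most $N-|I|$ death times, at which the targets and the new Brownian motions are chosen independently.
\end{proof}

We describe the geometry of an open set $D\subset\R^2$ by a local length scale $\ell:D\to(0,\infty)$, a position map $\xi\in C^2(D;\R^3)$, and constants $\Lambda\ge1\ge r_0>0$. Unused components of $\xi$ are set to zero.

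\begin{enumerate}
\item[{\bf (R)}] The following conditions hold for all $x,y\in D$.
\item[$(R_1)$] $\ell|\nabla\xi|+\ell^2|\nabla^2\xi|\le\Lambda$ and $\ell(x)\le\ell(y)\e^{\Lambda(1+|\xi(x)-\xi(y)|)}$.
\item[$(R_2)$] $x$ lies in an open disc of radius $r_0\ell(x)$ contained in $D$.
\item[$(R_3)$] With probability at least $7/8$, Brownian motion from $x$ is \emph{tame}: it leaves $D$ before time $\Lambda\ell(x)^2$ and before $\xi$ has changed by $\Lambda$.
\end{enumerate}

\begin{lem}\label{LR}
Assume {\bf (R)}. There exist $p,C>0$, depending only on $N$ and $\Lambda$, and for each $\x\in D^N$ a stopping time $\sigma<\tau_\infty$, such that
\begin{equation}\label{ST}
\sigma\le C\max_j\ell(x_j)^2,\qquad \max_i\min_j|\xi(X^i_t)-\xi(x_j)|\le C\quad\text{for } t\le\sigma.
\end{equation}
Moreover, with probability at least $p$, the set $\{\xi(X^i_\sigma)\}_{i\le N}$ has diameter at most $C$ and $\rho_\pp(X_\sigma^i)\ge r_0\ell(X^i_\sigma)/C$ for some $i$.
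\end{lem}

Step (a) below is in the spirit of the spine argument in \cite{BB}. The Bessel comparison in step (b) goes back to \cite{BHM}; see also the barriers in \cite{CCJS,GK}.

\begin{proof}
(a) Gathering the particles. Let $\zeta_i$ be the exit time of $B^i$. Relabel so that $\zeta_1$ has the largest median $T$; then $T\le\Lambda\ell(x_1)^2$. The continuous martingale $\P(\zeta_1>T|B^1_s,s\le t)$ starts at $1/2$ and ends in $\{0,1\}$. It therefore stays above $1/4$ with probability at least $1/3$. Let $E_1$ be the event that it does so and $B^1$ is tame. For $i\ge2$, let $E_i$ be the event that $\zeta_i\le T$ and $B^i$ is tame. Each $E_i$ has probability at least $1/5$.

On $E_1$, a particle born on $B^1$ is tame and survives until $T$ with probability at least $1/8$. By Lemma \ref{LL}, with probability at least $5^{-N}(8n)^{-n}$ we have $|\xi(X^i_T)-\xi(x_1)|\le2\Lambda$ for all $i$. We stop with failure at the $N$-th jump, or when some $\xi(X^i_t)$ is at distance $3\Lambda$ from $\{\xi(x_j)\}_j$, or at time $T$ if the last inequalities fail.

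(b) Leaving the boundary. Restart the clock. We work in the region where the six functions
$$y:=\pm(\xi_k-\xi_k(x_1))-2\Lambda,\qquad k=1,2,3,$$
are less than $C_2+1$, with $C_2=C_2(N)$ fixed below. Take $r_0\ell(x_1)/C_1$ as the unit of length, with $C_1=C_1(N,\Lambda)$ large. Then in this region $|\nabla y|,|\Delta y|\le1$, and each point lies in a unit disc contained in $D$. Let $\Sigma$ be the set of centers of all unit discs in $D$, and put
$$g:=1-{\rm dist}(\cdot,\Sigma),\qquad G(\x):=\Big(\sum_ig(x_i)^2\Big)^{1/2}.$$
Then $0<g\le\rho_\pp$ in the region. We stop with success when $G\ge1/(4\sqrt N)$. We stop with failure when the time or some $y(X^i_t)$ reaches $C_2$.

Fix $y$, and for a large constant $K=K(N)$ set
$$S:=G\log\Big(1+\sum_i\e^{y(x_i)/G}\Big),\qquad\Psi:=S+K(1-G).$$
As a function of $G,y(x_1),\dots,y(x_N)$, the quantity $S$ satisfies
$$0\le S-\max_iy(x_i)^+\le G\log(N+1),\quad 0\le\pp_GS\le\log(N+1),\quad|\nabla^2S|\le C_N/G.$$
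In particular, $\Psi$ is decreasing in $G$.

Fix $\x$ with $G<1/(4\sqrt N)$, and let $c_i\in\Sigma$ be nearest to $x_i$. Replacing $g$ in the $i$-th variable by $1-|\cdot-c_i|$ gives a smooth function $\tilde G\le G$ near $\x$, with equality at $\x$. At this point,
$$|\nabla\tilde G|=1,\qquad\Delta\tilde G\ge\frac{N-1}G-2\sqrt N\ge\frac3{2G}.$$
Hence $-\log G$ is touched from above by a smooth function with negative Laplacian. For large $K$, $\Psi$ is touched from above by one with Laplacian less than $-2$. So $-\log G(\X_t)$ and $\Psi(\X_t)+t$ are local supermartingales between jumps.

A dying particle has $g=0$, so its jump to $x_j$ changes $G^2$ into $G^2+g(x_j)^2\le2G^2$. On average over $j$, $\log G$ increases by at least $1/(4n)$ and $G$ by at least $G/(3n)$. Meanwhile $S$ increases by at most $\sqrt2G\log(N+1)$.

Since $\log G$ is bounded above, the number of jumps in this step has finite mean. For large $K$, the stopped process $\Psi+t$ is a nonnegative supermartingale which starts below $K+\log(N+1)$. With $C_2:=12(K+\log(N+1))$, the maximal inequality for the six choices of $y$ bounds the probability of failure by $1/2$. On success, some particle has $\rho_\pp\ge g\ge1/(4N)$.
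\end{proof}

Call $\x$ a \emph{cluster} if all $x_i$ lie in $\bar B(z,r)$ for some $z$ with $B(z,2r)\subset D$, where $r=r_0\ell(z)/(2C)$. We enlarge $C$ so that $\xi$ varies by at most $1$ on such a disc.

After a success in Lemma \ref{LR}, apply Lemma \ref{LL} for the time $\Lambda\max_i\ell(X^i_\sigma)^2$, with the deep particle as leader. Require the leader and the newborn particles to move by less than $r/2$, and the other original paths to be tame. This produces a cluster. We stop on failure as in step (a), and call the whole procedure an \emph{attempt}.

An attempt satisfies \eqref{ST} and has finitely many jumps. It succeeds with probability at least $p(N,\Lambda,r_0)>0$, and a successful attempt lasts at least $\inf\ell^2$. By repeating attempts, we see that $\tau_\infty=\infty$ whenever {\bf (R)} holds with $\inf\ell>0$. This covers periodic domains and bounded smooth open sets.

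Define the height of a configuration by $M(\x):=\max_i\xi_1(x_i)$.

\begin{lem}\label{LD}
Let $\EE$ be a measurable function with $|\EE-M|\le C$. Assume that for each $\x$ there is a stopping time $\sigma<\tau_\infty$, depending measurably on $\x$, such that
$$\sup_{t\le\sigma}M(\X_t)\le M(\x)+C,\qquad\E^\x\big[(\EE(\X_\sigma)-\EE(\x))\vee(-C)\big]\le-c.$$
Let $\sigma_j$ be the iterates of $\sigma$. Then there is a random variable $Y$, tight uniformly in $\x$, such that
$$M(\X_t)\le M(\x)+Y-cj/2,\qquad t\in[\sigma_j,\sigma_{j+1}],\ j\ge0.$$
If $\tau_\infty=\infty$, then $M(\X_t)\to-\infty$ a.s.
\end{lem}

\begin{proof}
Apply the Azuma--Hoeffding inequality to the truncated increments of $\EE$. If $\tau_\infty=\infty$, then $M(\X_t)$ is locally bounded in $t$, which forces $\sigma_j\to\infty$.
\end{proof}

\subsection{Transfer of the drift}

For $\vv\ge0$, let $\mathbf Z^\vv$ be the Fleming--Viot system in $O$ whose particles solve
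\begin{equation}\label{ZE}
\d Z_t=\e^{-\vv\Re Z_t}\d W_t.
\end{equation}
For $\vv>0$, conformal invariance shows that $\exp(\vv\mathbf Z^\vv)$ is the system in $D_\vv$, up to a linear change of time. Translation by a period of $O$ also only changes time linearly.

\begin{lem}\label{LC}
Fix $k\ge1$. The joint law of $\mathbf Z^\vv_{\tau_k}$ and $\sup_{t\le\tau_k}\max_i\Re Z^{\vv,i}_t$ is weakly continuous in $(\mathbf Z_0^\vv,\vv)$ at each point of $O^N\times\{0\}$.
\end{lem}

\begin{proof}
By the Markov property and induction, it suffices to take $k=1$. Let $Z=z+W$, and let $Z'$ solve \eqref{ZE} from $z'$ with the same $W$. Denote their exit times by $\zeta,\zeta'$. As $(z',\vv)\to(z,0)$, we have $Z'-Z\to0$ in probability, locally uniformly in time.

At time $\zeta\wedge\zeta'$, as in \cite{W}, replace the killed copy by the boundary point nearest to the survivor. Their distance $\rho$ is at most $|Z-Z'|$, so it tends to $0$ in probability. Let $B(b,a_0)$ be an exterior disc at this boundary point, with $a_0$ depending only on $O$.

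Along the survivor, $\log(|\cdot-b|/a_0)$ is a nonnegative local martingale starting below $\rho/a_0$. So the survivor leaves $B(b,a_0+\sqrt\rho)$ alive with probability $O(\sqrt\rho)$. Its mean exit time from the annulus $\{a_0<|\cdot-b|<a_0+\sqrt\rho\}$ is $O(\rho)$, locally uniformly in $b$. Hence $\zeta'\to\zeta$ in probability.

Couple all $N$ particles in this way. The limiting lifetimes are distinct, so with probability tending to one the same particle dies first in both systems. It remains to give it the same target in both.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) Drift in $D_\vv$. Take $\ell(x)=\vv|x|$ and $\xi(x)=\vv^{-1}(\log|x|,x/|x|)$. On sets of bounded diameter, the map $z\mapsto\e^{\vv z}$ is, after a similarity, $C^2$-close to the identity. So {\bf (R)} holds uniformly in small $\vv$. Let $p,C$ be the constants of an attempt, and put $K:=(C+1)/p$. Up to periods, all clusters lift to one compact set $\mathcal K\subset O^N$, independent of $\vv$. In these coordinates, $M=\max_i\Re z_i$.

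Write $M_t$ for the height at time $t$. By {\bf (H)}, for each $\mathbf z\in\mathcal K$ there exist $R$ and $k$ such that, for $\vv=0$,
$$\P^{\mathbf z}\Big(\sup_{t\le\tau_k}M_t<M_0+R,\ \ M_{\tau_k}<M_0-R-2K\Big)>\frac12.$$
By Lemma \ref{LC}, this persists in a neighborhood of $(\mathbf z,0)$. Thus, for a fixed small $\vv$, finitely many pairs $(R,k)$ serve all clusters.

Make one attempt. If it succeeds, continue for $k$ jumps or until $M$ has risen by $R$. The increment of $M$ during this continuation, truncated from below at $-R-2K$, has mean at most $-K$. So Lemma \ref{LD} applies with $\EE=M$ and $c=1$.

(b) Extinction near $0$. During $[\sigma_j,\sigma_{j+1}]$, all particles stay in a disc of radius $C\exp(\vv M_{\sigma_j})$. The attempt obeys \eqref{ST}, and the continuation has a bounded number of jumps. Hence the conditional mean of $\sigma_{j+1}-\sigma_j$ is at most $C\exp(2\vv M_{\sigma_j})$. The sum of these bounds is at most $C\e^{2\vv Y}\max_i|x_i|^2$.

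Therefore, for some $r_1>0$ and any initial configuration in $B(0,r_1)$, the following holds with probability at least $1/2$: the particles stay in a neighborhood of $0$ where $D$ and $D_\vv$ agree, and they all tend to $0$ at the time $\lim_j\sigma_j\le1$. Since $0\notin D$ and particles are killed one at a time, this implies $\tau_\infty\le1$.

(c) General initial configurations. The domain $D$ also satisfies {\bf (R)}, with bounded $\ell$. So a cluster is reached in bounded time with probability bounded below. The clusters not contained in $B(0,r_1)$ lie in a compact subset of $D^N$. As $D$ is connected, such a cluster moves into $B(0,r_1)$ in unit time, without deaths, with probability bounded below. Thus $\inf_\x\P^\x(\tau_\infty\le T)>0$ for some $T$, and the Markov property gives \eqref{EX}.
\end{proof}

\section{Perforated case}

\begin{thm}\label{T3}
For every $N\ge3$, some perforated plane satisfies {\bf (H)}.
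\end{thm}

We first compute the velocity of a system killed at a periodic rate, and then replace the rate by holes.

\subsection{A periodic killing rate}

Write $s_i:=\Re x_i$ and $\bar s:=N^{-1}\sum_is_i$. Let $\x^{ij}$ be $\x$ with $x_i$ replaced by $x_j$. For $\alpha>0$, define
$$v(s):=1+2\alpha(\cos s+\sin2s),\qquad\J f(\x):=\sum_{i\ne j}v(s_i)\{f(\x^{ij})-f(\x)\}.$$

\begin{lem}\label{LV}
Let $\Phi_0:=\bar s$. There exist functions $\Phi_1,\dots,\Phi_4$ of the form $b+\sum_ia_i(s_i-\bar s)$, with real trigonometric polynomials $a_i,b$ in $(s_1,\dots,s_N)$, such that $\Delta\Phi_j+\J\Phi_{j-1}=c_j$, where
$$c_1=c_2=c_3=0,\qquad c_4=-\frac9{50}(N-1)(N-2)\alpha^3.$$
\end{lem}

\begin{proof}
(a) The recursion. For small $\kappa\in\R$ and integers $p,q_l$, let $[p;q_1,\dots,q_m]$ be the average, over distinct indices $j_0,\dots,j_m$, of
$$\exp\i\Big\{(\kappa+p)s_{j_0}+\sum_lq_ls_{j_l}\Big\}.$$
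Entries $q_l=0$ are deleted. This symbol is an eigenfunction of $-(\Delta+\kappa^2)$ with eigenvalue $p^2+2p\kappa+\sum_lq_l^2$.

Write $\J=\sum_cv_c\J_c$, where $\J_c$ has rate $\e^{\i cs}$ and
$$v_0=1,\qquad v_{\pm1}=\alpha,\qquad v_{\pm2}=\mp\i\alpha.$$
A particle occurring in a symbol jumps either to another such particle or to one that does not occur. Hence $\J_c$ maps a symbol with $k$ entries to the sum of the following terms:
\begin{itemize}
\item for each unordered pair of entries, $2$ times the symbol with the pair replaced by its sum and $c$ appended;
\item $k(N-k)$ times the symbol with $c$ appended;
\item for each entry, $-n$ times the symbol with $c$ added to that entry.
\end{itemize}
A sum involving the first entry stays in first place. In particular,
\begin{align*}
\J_c[p]&=n[p;c]-n[p+c],\\
\J_c[p;q]&=2[p+q;c]+2(n-1)[p;q,c]-n[p+c;q]-n[p;q+c].
\end{align*}

Put $f_0:=[0]$. Recursively, let $\lambda_j$ be the coefficient of $[0]$ in $\J f_{j-1}$, and let $f_j$ be the combination of symbols other than $[0]$ which solves
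\begin{equation}\label{REC}
-(\Delta+\kappa^2)f_j=\J f_{j-1}-\sum_{l=1}^j\lambda_lf_{j-l}.
\end{equation}
At $\kappa=0$ we have $f_0=1$, and the other symbols have mean zero. By induction, $\lambda_j$ and the function $f_j$ vanish at $\kappa=0$ for $j\ge1$. So the real part $\Phi_j$ of $-\i\pp_\kappa f_j|_{\kappa=0}$ has the stated form. Differentiating \eqref{REC} gives the required equations with $c_j=\Re(-\i\lambda_j'(0))$.

(b) The terms that contribute. Each $\lambda_j$ is a sum of monomials in the $v_c$, indexed by multisets of $j$ frequencies with sum zero. Negating a multiset replaces $\kappa$ by $-\kappa$ in its coefficient. So symmetric multisets do not contribute to $\lambda_j'(0)$. For $j\le4$, only $\{1,1,-2\}$, $\{0,1,1,-2\}$ and their negatives remain. As $\lambda_1=0$ and these multisets contain no pair with sum zero, the sum in \eqref{REC} serves only to remove $[0]$.

By a \emph{step} $c$ we mean applying $\J_c$, discarding $[0]$, and dividing each symbol by its eigenvalue. In the last step we take the coefficient of $[0]$ instead. Let $(a,b,c)$ run over the three orderings of $(1,1,-2)$, and put
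$$R_p:=(p^2+2p\kappa)^{-1},\qquad S_p:=(p^2+p\kappa)^{-1}.$$
Step $a$ takes $[0]$ to $na^{-2}[0;a]-nR_a[a]$. After step $b$, and after exchanging $a$ and $b$ in the term $[b;a]$, we obtain
\begin{equation}\label{S2}
T[a;b]-\frac{n^2}{a^2c^2}[0;-c]+n^2R_aR_{-c}[-c]+\frac{2n(n-1)}{a^2(a^2+b^2)}[0;a,b],
\end{equation}
where
$$T:=\frac{2n}{a^2(a^2+b^2+2a\kappa)}-\frac{n^2R_a}{b^2}.$$
A last step $c\ne0$ reaches $[0]$ only from $[-c]$ and $[0;-c]$, with weight $-n$. A last step $0$ reaches it only from $[p;-p]$ and $[0;q,-q]$, with weight $2$.

At third order, the only $\kappa$-dependent term is thus $-n^3R_aR_{-c}$. Its derivative at $0$ is antisymmetric in $a,c$. Hence $c_3=0$.

(c) The fourth order. As $\J_0[0]=0$, the frequency $0$ cannot come first. The order $(a,0,b,c)$ contributes $2n^3a^{-2}R_aR_{-c}$ plus a constant. The other two orders continue \eqref{S2} by $(0,c)$ or $(c,0)$. Together they multiply its four coefficients respectively by
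\begin{gather*}
Z:=-2nR_{-c}+2S_{-c}-nS_{-b}-nS_a,\\
-2nR_{-c}+2S_{-c}-nS_c+{\rm const},\qquad nS_{-c},\qquad{\rm const},
\end{gather*}
where the constants do not depend on $\kappa$.

At $\kappa=0$ we have $R_p'=-2p^{-3}$ and $S_p'=-p^{-3}$. Summing over the three orderings, put
$$\Sigma_1:=\sum a^{-5}c^{-2}=\frac{39}{32},\qquad\Sigma_2:=\sum a^{-4}c^{-3}=\frac{15}{16}.$$
The derivatives of all terms other than $TZ$ add up to
$$4n^3(\Sigma_2-\Sigma_1)+n^2(3n-2)\Sigma_1+n^3(3\Sigma_1-2\Sigma_2)=\frac{69}{16}n^3-\frac{39}{16}n^2.$$
For $TZ$, the values at $\kappa=0$ are as follows.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
(a,b,c)&T&T'&Z&Z'\\ \hline
(1,1,-2)&n-n^2&2n^2-n&\frac12-\frac{5n}2&\frac n2-\frac14\\
(1,-2,1)&\frac{2n}5-\frac{n^2}4&\frac{n^2}2-\frac{4n}{25}&2-\frac{13n}4&2-\frac{23n}8\\
(-2,1,1)&\frac n{10}-\frac{n^2}4&\frac{2n}{25}-\frac{n^2}4&2-\frac{13n}4&2-\frac{41n}8
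\end{array}$$
They give
$$\sum(TZ)'=-\frac{69}{16}n^3+\frac{939}{400}n^2+\frac9{100}n.$$
The total is $-\frac9{100}n(n-1)$. It multiplies $v_0v_1^2v_{-2}=\i\alpha^3$, and the negated multiset contributes the same amount. This yields $c_4$.
\end{proof}

The constant $c_4$ vanishes for $N=2$, in agreement with \cite{K}.

Let $Q(\x):=\sum_{i<j}|x_i-x_j|^2$. For $\alpha=0$ one has $\J Q=-2Q$. Fix $\alpha\in(0,1/8)$ so small that $\J Q\le-Q$. For $\delta>0$, put
$$V(x):=\frac{n\delta}2v(\Re x),\quad J_if(\x):=\frac1n\sum_{j\ne i}f(\x^{ij}),\quad F:=\sum_{j=0}^4\delta^j\Phi_j+\delta^{9/2}Q.$$
By Lemma \ref{LV},
$$(\Delta+\delta\J)F\le c_4\delta^4+C\delta^5(1+\sqrt Q)+\delta^{9/2}(C-\delta Q)\le c_4\delta^4+C\delta^{9/2}.$$
We fix a small $\delta$. Then, with $M=\max_is_i$,
\begin{equation}\label{LY}
\frac12\Delta F+\sum_iV(x_i)(J_iF-F)\le-c,\qquad cQ-C\le F-M\le C(1+Q).
\end{equation}

\subsection{From the killing rate to holes}

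Let $\Gamma\ge0$ be a $\Z^2$-periodic Green function. Thus $\frac12\Delta\Gamma=1$ off $\Z^2$, and $\Gamma(x)+\pi^{-1}\log|x|$ is smooth near $0$. For small $\eta$ with $2\pi/\eta\in\mathbb N$, define
$$O:=\R^2\setminus\bigcup_{z\in\eta\Z^2}\bar B\big(z,\eta\e^{-\pi/(\eta^2V(z))}\big),\qquad\varphi(x):=\eta^2V(x)\Gamma(x/\eta).$$
All constants below are independent of $\eta$. We have $0\le\varphi\le2$ on $\bar O$ and $|\varphi-1|\le C\eta^2$ on $\pp O$. Moreover,
\begin{equation}\label{ER}
\varphi+|\nabla\varphi|+\Big|\frac12\Delta\varphi-V\Big|\le e_\eta:=\frac{C\eta^2}{{\rm dist}(\cdot,\eta\Z^2)}.
\end{equation}
Scaling and the heat kernel bounds on the torus give, for any starting point,
\begin{equation}\label{TO}
\E\int_0^Te_\eta(B_t)\d t\le C\eta(1+T),\qquad\E\varphi(B_t)\le C\eta^2\ \text{ for } t\ge c\eta^2.
\end{equation}
For the exit time $\zeta$, It\^o's formula yields $\E\int_0^{T\wedge\zeta}V(B_t)\d t\le2+C\eta(1+T)$. So {\bf (R)} holds with $\ell=1$, $\xi(x)=x$, $r_0=\eta/4$, and $\Lambda$ independent of $\eta$.

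\begin{proof}[Proof of Theorem \ref{T3}]
Call $\x$ \emph{clear} if $\varphi(x_i)\le\eta$ for all $i$. Let $\EE:=F\wedge(M+K)$ on clear configurations and $\EE:=M+K$ elsewhere. We check the assumptions of Lemma \ref{LD}, choosing first $K$ and then $\eta$.

(a) Suppose $\EE(\x)=M(\x)+K$. Apply Lemma \ref{LR}. On success, one particle has $\rho_\pp\ge r:=c\eta$. Take it as leader in Lemma \ref{LL}, for the time $r^2$. Require the leader and the newborn particles to move by less than $r/4$. Require each other path $B^i$ to move by less than $1$ and to satisfy $\varphi(B^i_{r^2})\le\eta$. By \eqref{TO}, these events have probabilities bounded below. We stop on failure as before.

Altogether $M$ rises by at most $C$. With probability at least $c$, we end at a clear configuration of diameter at most $C$, where $\EE\le M(\x)+C$ by \eqref{LY}. So for a large fixed $K$, the mean truncated increment of $\EE$ is at most $-1$.

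(b) Otherwise $\x$ is clear and $\EE(\x)=F(\x)<M(\x)+K$, so that $Q(\x)\le C$. Let $\sigma_R$ be the first time some $B^i$ has moved by $R$, and let $\sigma:=\tau_1\wedge1\wedge\sigma_R$.

If particle $i$ were projected to the boundary, the mean value of $F$ would become $J_iF$. We interpolate between the two values by setting
\begin{equation}\label{WW}
\tilde F:=F+\sum_i\varphi(x_i)(J_iF-F).
\end{equation}
By \eqref{LY}--\eqref{TO} and It\^o's formula,
\begin{equation}\label{W2}
\E\tilde F(\X_{\sigma-})\le F(\x)-c\,\E\sigma+C_R\eta.
\end{equation}
It\^o's formula for $\sum_i\varphi(x_i)$ gives
$$\P(\tau_1\le t)\le C\,\E[\tau_1\wedge t]+C\eta,\qquad t\le1.$$
Taking $t=1$ shows $\E[\tau_1\wedge1]\ge c$, and hence $\E\sigma\ge c/2$ for large $R$. Taking $t=\eta^2$ shows $\P(\tau_1\le\eta^2)\le C\eta$.

The lifetime of $B^i$ is independent of $B^j$ for $j\ne i$. So \eqref{TO} implies that, outside an event of probability at most $C(\e^{-cR^2}+\eta)$, we have $\sigma<\sigma_R$ and every survivor satisfies $\varphi\le\eta$ at time $\sigma$. In that case $\X_\sigma$ is clear, and
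$$\E[\EE(\X_\sigma)|B^1,\dots,B^N]\le\E[F(\X_\sigma)|B^1,\dots,B^N]\le\tilde F(\X_{\sigma-})+C_R\eta.$$
In every case, $\EE(\X_\sigma)$ and $\tilde F(\X_{\sigma-})$ are within $CR^2$ of $M(\x)$. Combining this with \eqref{W2}, we obtain
$$\E\EE(\X_\sigma)-\EE(\x)\le-c+CR^2\e^{-cR^2}+C_R\eta.$$
This is negative when $R$ is large and then $\eta$ is small. Lemma \ref{LD} now gives {\bf (H)}.
\end{proof}

\section{Simply connected case}

\begin{thm}\label{T4}
There exists $N_0$ such that for every $N\ge N_0$, some tube satisfies {\bf (H)}.
\end{thm}

Each period of the tube contains a long neck of small width $w$. From the right, the neck is reached through a chain of shrinking rooms, which the system passes with probability at least of order $w^{N/200}$. From the left, it is entered through a flat wall, at a rate at most of order $w^{N/2}$.

\subsection{A chain of rooms}

A \emph{room} is a bounded smooth Jordan domain $A\subset\{0<\Re x<l\}$ whose boundary contains vertical segments centered at $0$ and $l$. A \emph{passage of size} $\delta$ is a copy, scaled by $\delta$, of a fixed short corridor whose flared ends smoothly join two parallel walls.

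Let $\lambda$ and $\phi>0$ be the first Dirichlet eigenvalue and eigenfunction of $-\frac12\Delta$ in $A$, with $\int\phi^2=1$. Put
$$\Theta(A):=\int\phi\int\phi^3.$$
This quantity is scale invariant. Its role is suggested by Tough's analysis of genetic drift in Fleming--Viot systems \cite{T}, where $N/\Theta$ acts as an effective population size.

\begin{lem}\label{LA}
$(1)$ There exist rooms with arbitrarily large $\Theta$.

$(2)$ For every room and all small $|\beta|$, there exist a smooth compactly supported vector field $b$ and a function $\psi$ such that
$$\frac12\Delta\psi-{\rm div}(b\psi)=-(\lambda+\beta)\psi,\quad\frac\phi2\le\psi\le2\phi,\quad\int|b|^2\phi\le\frac{8\beta^2}{\lambda\Theta}\int\phi.$$
\end{lem}

\begin{proof}
(1) Join an $m\times1$ rectangle, $m\ge2$, to a square of side $s\in[1/2,3]$ by a passage of size $\delta$, and round the corners at scale $\delta$. The functions $\phi$ are bounded in $H^1$, and points have zero capacity. So as $\delta\to0$, they converge in $L^2$ along subsequences to nonnegative first eigenfunctions of the disjoint union.

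For small $\delta$, the integral of $\phi^2$ over the square is therefore near $0$ for $s=1/2$ and near $1$ for $s=3$. By continuity, it equals $1/2$ for some $s=s(\delta)$. Then $\int\phi^3\ge c$ by H\"older's inequality. On the rectangle, $\phi$ converges to $2^{-1/2}$ times its normalized ground state. Hence $\int\phi\ge c\sqrt m$ for small $\delta$.

(2) Integration by parts gives $\int\phi|\nabla\phi|^2=\lambda\int\phi^3$. Take a cutoff $\chi\in C_c^\infty(A;[0,1])$ which retains half of this integral, and let
$$j:=-\frac{\chi\phi\nabla\phi}{\int\chi\phi|\nabla\phi|^2}.$$
Then $\int\phi\,{\rm div}j=1$ and $\int|j|^2/\phi\le2/(\lambda\int\phi^3)$. Set
$$\psi:=\phi+\beta\Big(\frac12\Delta+\lambda+\beta\Big)^{-1}({\rm div}j-\phi),\qquad b:=\frac{\beta j}\psi,$$
with the Dirichlet inverse taken on the orthogonal complement of $\phi$. By elliptic regularity and Hopf's lemma, $|\psi-\phi|\le C|\beta|\phi$. The three assertions follow.
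\end{proof}

Let $A_s:=\{x\in A:{\rm dist}(x,\pp A)\ge s\}$. Suppose that a tube $O$ contains disjoint rooms $A$ and $A'$, where $A'$ is a translate of $rA$. We say they are \emph{linked} if they are joined by a passage of size comparable to $N^{-3}$, and their boundaries lie in $\pp O$ except for arcs of total length at most $CN^{-3}$. We call these arcs the windows.

\begin{lem}\label{LH}
There exist a room $A$ and constants $r\in(0,1)$, $s>0$, $N_1$ with the following property. Let $N\ge N_1$, and let $A,A'$ be linked. If all particles start in $A_s$, then with probability at least $r^{N/200}$ they all lie in $A'_{rs}$ at some time before $C(N)$.
\end{lem}

\begin{proof}
Take $A$ with $\Theta=\Theta(A)$ larger than an absolute constant determined below. Choose $\gamma\in(0,\lambda)$ so small that Lemma \ref{LA}(2) applies in $A$ and $A'$ for $|\beta|\le2\gamma$, where $r$ is defined by $\lambda/r^2=\lambda+\gamma$. Then $\log(1/r)\ge\gamma/(4\lambda)$. Next we choose $s$ small, and finally $N$ large. In this proof, constants do not depend on $N$, and $\omega(s)$ denotes quantities tending to $0$ with $s$.

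(a) Seeding $A'$. Let $\eta:=(\log N)^{-2}$. During the time $s^3$, require $\lceil\eta N\rceil$ particles to travel inside $O$ to $A'_s$, and the others to move by less than $s/2$. Each traveller can follow a chain of $O(\log N)$ discs through the passage, so it succeeds with probability at least $N^{-C}$. This step thus has probability at least $\exp\{-N\omega(s)-o(N)\}$.

(b) A controlled flow. Let $u_t$ be the sub-probability density of one particle killed on leaving $A\cup A'$ and started from the empirical measure reached in (a). We give this particle a drift $b_t$, and write $m_t:=\int u_t$.

Let $\bar\phi,\bar\phi'$ be the ground states of the two rooms, normalized in $L^1$. Use no drift up to a fixed time $t_0$. By intrinsic ultracontractivity \cite{DS}, we may choose $t_0$ so that $u_{t_0}$ is within a factor $2$ of $m\bar\phi+m'\bar\phi'$, where $m\asymp1$ and $m'\asymp\eta$. Put
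$$t_1:=t_0+\gamma^{-1}\log(m/m'),\qquad T:=2t_1-t_0.$$
On $[t_0,t_1]$, use in $A'$ the drift of Lemma \ref{LA} with $\beta=-2\gamma$. On $[t_1,T]$, use in $A$ the drift with $\beta=2\gamma$. The decay rates in $(A,A')$ are then $(\lambda,\lambda-\gamma)$ and $(\lambda+2\gamma,\lambda+\gamma)$ respectively.

By the comparison principle, $u_t$ stays within absolute constant factors of the ground states multiplied by the corresponding exponentials. So the controlled room carries a fraction at most $C_0\e^{-\gamma|t-t_1|}$ of the mass, where $C_0$ denotes absolute constants. Consequently,
\begin{equation}\label{CO}
\int_0^T\frac{\int|b_t|^2u_t}{m_t}\,\d t\le\frac{C_0\gamma}{\lambda\Theta}\le\frac{4C_0}\Theta\log\frac1r.
\end{equation}
Moreover, $T=O(\log\log N)$ and $m_T\ge(\log N)^{-C}$. The density $u_T/m_T$ has mass $O(\eta)$ in $A$, and is at most $C_0\bar\phi'$ in $A'$.

(c) The controlled system. Let $\Q$ be the law of the Fleming--Viot system in $A\cup A'$ with drift $b$. Let $\mu_t$ be its empirical measure and $k_t$ its number of jumps, and put $\varpi_t:=(1-1/N)^{k_t}$. We use the martingale of \cite{V}.

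For $0\le f\le1$ and $t'\le T$, let $f_t$ solve the backward Dirichlet problem with $f_{t'}=f$. A jump multiplies $\mu_t(f_t)$ and $\mu_t(f_t^2)$ by $N/n$ on average. Hence
$$\varpi_t\mu_t(f_t)\qquad\text{and}\qquad\varpi_t\mu_t(f_t^2)-\int_0^t\varpi_a\mu_a(|\nabla f_a|^2)\d a$$
are martingales. The second shows that the continuous part of the first has variance at most $1/N$. Its jump part has variance at most $N^{-2}\sum_{k\ge1}(1-1/N)^{2k}\le1/N$. Using this also for $f=1$, we get
\begin{equation}\label{LLN}
\E_\Q|\varpi_t-m_t|\le\sqrt{2/N},\qquad\E_\Q\Big|\mu_t(f)-\frac{\int fu_t}{m_t}\Big|\le\frac3{m_t\sqrt N},\qquad t\le T.
\end{equation}

Now let $f_t(x)$ be the probability that one particle, starting from $x$ at time $t$, exits through a window before $T$. Seen from the initial positions, the windows have harmonic measure $O(N^{-3})$. By Girsanov's theorem and the Cauchy--Schwarz inequality, $f_0\le C\e^{CT}N^{-3/2}$ at these positions. The process $\varpi_t\sum_if_t(X_t^i)$, stopped just before the first jump from a window, is a martingale. So
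$$\Q\big(\text{a window is hit before }T,\ \varpi_T\ge m_T/2\big)\le\frac{C\e^{CT}}{m_T\sqrt N}\to0.$$

Let $E$ be the event that no window is hit and that, at time $T$, at most $N/\log N$ particles are in $A$ and at most $N\omega(s)$ are in $A'\setminus A'_{\sqrt s}$. By \eqref{LLN}, for a suitable $\omega(s)$ we have $\Q(E)\ge1/2$ when $N$ is large.

By \eqref{CO} and \eqref{LLN}, the entropy of $\Q$ relative to the law $\P$ without drift is
$$H=\frac N2\E_\Q\int_0^T\mu_t(|b_t|^2)\d t\le\frac{2C_0N}\Theta\log\frac1r+o(N).$$
The inequality $\Q(E)\log(1/\P(E))\le H+\log2$ gives $\P(E)\ge r^{4C_0N/\Theta}\e^{-o(N)}$. On $E$, the systems in $A\cup A'$ and in $O$ coincide.

(d) Collecting the particles. Apply Lemma \ref{LL} in $O$ for the time $s^2$, with the particles in $A'_{3s}$ as leaders. They form a majority. Require the leaders to stay in $A'_{2s}$, all other particles to die, and the newborn particles to move by less than $s$.

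Each particle in $A'_{\sqrt s}$ contributes a factor at least $1-\omega(s)$. Each other particle in $A'$ contributes a factor bounded below independently of $s$. Indeed, a non-leader is within $4s$ of the unbounded curves forming $\pp O$, so it is killed if it makes a suitable loop of size comparable to $s$. Each particle in $A$ contributes a factor at least $c(s)>0$. So this step has probability at least $\exp\{-N\omega(s)-o(N)\}$, and it ends with all particles in $A'_s\subset A'_{rs}$.

Multiplying the bounds from (a), (c) and (d), and choosing $\Theta$, $s$ and $N$ in the stated order, we complete the proof.
\end{proof}

\subsection{Construction of the tube}

Fix $A,r,s$ as in Lemma \ref{LH}, and fix $N\ge N_0:=N_1\vee10^4$. From now on constants may depend on $N$. For large integers $K$ and $k$, put $w:=r^k$. One period of the tube $O$ consists of the following pieces, placed along the real axis from right to left.
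\begin{enumerate}
\item A straight \emph{wide channel} $S$ of fixed width, made of $Kk$ squares. Its right end is closed by a fixed smooth cap containing a flat vertical wall.
\item Translates of the rooms $r^jA$, $0\le j\le k$, joined by passages of sizes $r^jN^{-3}$.
\item A straight \emph{neck} of width $w$, made of $Kk$ squares. It opens through a fixed smooth flare, scaled by $w$, into the flat wall of the next wide channel. We call this opening the \emph{mouth}.
\end{enumerate}
The first and last rooms are joined to the channels through windows of relative size $N^{-3}$, by smooth junctions whose shapes do not depend on $K$ or $k$.

Cut $O$ into consecutive cells: the squares, rooms and junctions, together with the pieces into which the cap is divided by half-circles around the mouth. The radii of these half-circles decrease with ratio $r$ from order $1$ to order $w$. Let $\ell$ be comparable to the size of the cell, and let $\xi$ be a smooth real function which increases by $1$ across each cell from left to right. Denote by $P$ the number of cells in a period.

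Up to similarity, only finitely many unions of three consecutive cells occur, and they do not depend on $K$ or $k$. So {\bf (R)} holds with constants independent of $K$ and $k$, and $cw\le\ell\le C$. For the same reason, a cluster can \emph{crawl}: it can move without deaths into any fixed interior disc of a nearby cell, with probability bounded below.

\begin{lem}\label{LM}
Start from a cluster in the middle third of a wide channel. Stop the system when a particle leaves the union of this channel, its cap and the neck to its right. The probability that all particles are in the neck at some time before $T$ is at most $C(1+T)w^{N/2}$, where $C$ does not depend on $K$ or $k$.
\end{lem}

\begin{proof}
Regard $S$, with its cap, as a smooth semi-infinite domain closed at the mouth. Let $g:=h({\rm dist}(\cdot,\pp S))$ in $S$ and $g:=0$ outside. As in \cite{W}, $h$ is smooth, nondecreasing and concave, $h(t)=t$ for $t\le r_2$, and $h$ is constant on $[2r_2,\infty)$. Here $r_2$ is small and fixed.

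Put the mouth at $0$, so that the neck and its flare lie in $\{\Re x\ge0,\ |\Im x|\le w\}$. Choose $0\le\chi_2\in C_c^\infty(\R)$ with $\chi_2''\ge2$ on $[-1,1]$ and $\chi_2''\ge-1/4$ everywhere. Choose a smooth $\chi_1:\R\to[0,1]$, equal to $0$ near $-\infty$ and to $1$ on $[0,\infty)$, with $\|\chi_1''\|_\infty\|\chi_2\|_\infty\le1/4$. Set
$$f(x):=g(x)^2+w^2\chi_1(\Re x/w)\chi_2(\Im x/w),\qquad U(\x):=\sum_if(x_i).$$
Then $f$ is $C^{1,1}$, with derivatives bounded uniformly in $w$, and $|\nabla f|\le2g+Cw$. In the region considered, $\Delta f\ge3/2$ a.e. on $\{g\le r_2\}$. Also, $f\le Cw^2$ on $\pp O$ and in the neck.

Let $q:=N/4$, and suppose $U\ge K_1w^2$ with $K_1$ large. Then $|\nabla U|^2\le5U$. If $g(x_i)\le r_2$ for all $i$, then
$$\Delta U^{-q}\le-qU^{-q-1}\Big\{\frac{3N}2-5(q+1)\Big\}\le0.$$
Otherwise $U\ge r_2^2$, and $\Delta U^{-q}\le C$.

At a jump, $U$ loses at most $CU/K_1$, and with probability at least $1/n$ it gains at least $U/(2N)$. So for large $K_1$, jumps decrease $U^{-q}$ on average.

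Thus $U^{-q}(\X_t)-Ct$ is a supermartingale until $U\le K_1w^2$. Initially $U\ge c$, so this level is reached before $T$ with probability at most $C(1+T)w^{2q}$. It has been reached whenever all particles are in the neck.
\end{proof}

In the strip $\{|\Im x|<1/2\}$, call a configuration \emph{central at} $y\in\R$ if it is contained in $\bar B(y,1/4)$.

\begin{lem}\label{LS}
There exists $c_0>0$ such that for every $B\ge1$ there is $B'<\infty$ with the following property. Starting from a configuration central at $0$, with probability at least $c_0$ the system becomes central at some $y\le-B$ before time $B'$ and before any particle leaves $\{|\Re x|<B'\}$.
\end{lem}

\begin{proof}
At time $1$, on the event that no particle has left $B(0,1/3)$, the law of the system dominates a fixed multiple of the uniform law on $B(0,1/4)^N$. So we may start from this uniform law.

Let $\sigma$ be the first time the system is central at some $y$ with $|y|\ge B$. Repeated attempts and crawling show that $\sigma<\infty$ a.s. By reflection symmetry, $y\le-B$ at time $\sigma$ with probability $1/2$. For large $B'$, the restrictions on time and space remove a probability of at most $1/4$.
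\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Start from a cluster, write $M_t:=M(\X_t)$, and let $T:=w^{-N/8}$. We choose $K$ first and then let $k\to\infty$.

(a) The system does not move far to the right. Divide time into cycles, each consisting of attempts up to the first success. At most $CTw^{-2}$ cycles start before $T$. The number of attempts in a cycle has a geometric tail. So by \eqref{ST}, the probability that during a given cycle some particle gets $Kk/10$ cells away from the initial cluster of that cycle is at most $C\e^{-cKk}$. Fix $K$ so that this is at most $Cw^N$, and call such a cycle long.

Suppose that no long cycle starts before $T$, and that $M_t$ reaches $M_0+3P$ before $T$. Then the successive clusters pass, from left to right, through a whole wide channel and the following neck. Consider the first cluster beyond the first third of this neck, and the last earlier cluster to the left of the midpoint of the wide channel. The earlier cluster lies in the middle third of the wide channel, and the later one lies in the neck. Between them, all particles stay in the region of Lemma \ref{LM}.

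A union bound over the cycles therefore gives
\begin{equation}\label{RI}
\P\Big(\sup_{t\le T}M_t\ge M_0+3P\Big)\le CTw^{-2}\big(w^N+Tw^{N/2}\big)\longrightarrow0.
\end{equation}

(b) Crossing one period to the left. We bound from below the probability of crossing each piece, or the remaining part of it, starting from a cluster. Crawling connects the pieces.

For the chain of rooms, Lemma \ref{LH} and scaling give the bound $cw^{N/200}$.

For a wide channel or a neck, iterate Lemma \ref{LS}, with $B$ so large that $c_0^{K/B}\ge r$, and crawl within $B'$ squares of the ends. This gives the bound $c(K)w$.

From the mouth, one particle reaches the middle of the cap in unit time, without being killed, with probability at least $cw$. This is the usual estimate for Brownian motion at distance $w$ from a flat wall. Then take this particle as leader in Lemma \ref{LL}, for a bounded time. By $(R_3)$ and $\ell\le C$, all the others die and join it with probability at least $c$.

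Consequently, from any cluster, a cluster at least $15P$ cells to the left is reached within time $C(K)k$ with probability at least
$$c(K)\,w^{17(N/200+3)}\ge w^{N/10},$$
provided $k$ is large.

(c) Conclusion. Repeat the trial in (b) $\lceil w^{-N/9}\rceil$ times, waiting for a new cluster after each failure. Each wait has mean at most $C$. With probability tending to one, some trial succeeds and all trials end before $T$. Together with \eqref{RI}, this shows that $M_t$ falls to $M_0-10P$ or below, before reaching $M_0+3P$ and before time $T$, with probability tending to one uniformly over initial clusters.

From an arbitrary configuration, make one attempt. On success, continue until $M$ has fallen by $10P$, or has risen by $3P$, or the time $T$ has elapsed. For large $k$, the mean truncated increment of $M$ is at most $C-8pP<0$, since the constants $p,C$ of an attempt do not depend on $k$. Lemma \ref{LD} gives $M_t\to-\infty$ a.s., which is {\bf (H)}.
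\end{proof}

\begin{thebibliography}{99}
\bibitem{BB} M. Bieniek, K. Burdzy, \emph{The distribution of the spine of a Fleming--Viot type process}, Stochastic Process. Appl. 128 (2018), 3751--3777.
\bibitem{BBF} M. Bieniek, K. Burdzy, S. Finch, \emph{Non-extinction of a Fleming--Viot particle model}, Probab. Theory Relat. Fields 153 (2012), 293--332.
\bibitem{BBP} M. Bieniek, K. Burdzy, S. Pal, \emph{Extinction of Fleming--Viot-type particle systems with strong drift}, Electron. J. Probab. 17 (2012), no. 11.
\bibitem{B} K. Burdzy, \emph{My favorite open problems}, online list, University of Washington.
\bibitem{BHM} K. Burdzy, R. Ho\l yst, P. March, \emph{A Fleming--Viot particle representation of the Dirichlet Laplacian}, Comm. Math. Phys. 214 (2000), 679--703.
\bibitem{CCJS} P. Cardaliaguet, M. Cirant, J. Jackson, P. E. Souganidis, \emph{Uniform in time weak convergence for a Fleming--Viot particle system with hard killing}, arXiv:2609.22561.
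\bibitem{CM} D. Cioranescu, F. Murat, \emph{A strange term coming from nowhere}, in: Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997, 45--93.
\bibitem{DS} E. B. Davies, B. Simon, \emph{Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians}, J. Funct. Anal. 59 (1984), 335--395.
\bibitem{GK} I. Grigorescu, M. Kang, \emph{Immortal particle for a catalytic branching process}, Probab. Theory Relat. Fields 153 (2012), 333--361.
\bibitem{K} M. Kwa\'snicki, \emph{Fleming--Viot couples live forever}, arXiv:2307.04143.
\bibitem{LL} Y. Lin, T. Lu, \emph{Branching explosion of Brownian Fleming--Viot systems}, arXiv:2610.18802.
\bibitem{LL2} Y. Lin, T. Lu, \emph{Ancestral circulation beyond two Fleming--Viot particles}, arXiv:2610.12589.
\bibitem{L} J.-U. L\"obus, \emph{A stationary Fleming--Viot type Brownian particle system}, Math. Z. 263 (2009), 541--581.
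\bibitem{T} O. Tough, \emph{Scaling limit of the Fleming--Viot multi-colour process}, arXiv:2110.05049.
\bibitem{V} D. Villemonais, \emph{General approximation method for the distribution of Markov processes conditioned not to be killed}, ESAIM Probab. Stat. 18 (2014), 441--467.
\bibitem{W} F.-Y. Wang, \emph{Killed distribution dependent SDE for nonlinear Dirichlet problem}, arXiv preprint, June 2022.
\end{thebibliography}

\end{document}
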